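# Long orbits in one-dimensional finite linear cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds are proved for the maximum period $\Pi_N$ of the rule-90 and rule-150 cellular automata with $N$ sites. Earlier bounds do not exceed $\exp(C\sqrt N)$. By splitting the group generated by the eigenvalues over many subfields, we show that $(\log\Pi_N)/\sqrt N$ grows faster than every power of $\log N$ along an explicit sequence of sizes. A second argument improves the known bound for general $N$.

## I. Introduction

Since the work of von Neumann and Wolfram [1,2], cellular automata have been standard examples of simple rules with complicated dynamics. On a finite lattice every trajectory ends in a periodic orbit, and a basic question is how long that orbit can be.

A binary linear automaton evolves by
$$a_i(t+1)=\sum_k c_k\,a_{i+k}(t) \bmod 2 ,\tag{1.1}$$
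and is specified by the Laurent polynomial $F(X)=\sum_kc_kX^k$ over $GF(2)$. Martin, Odlyzko and Wolfram [3] treated such rules on a ring. Tadaki [4] studied rules 90 and 150 with Dirichlet boundaries. He showed how to obtain the maximum period from the eigenvalue polynomial, and reported exponential growth on average from data for $N\le32$. Later work describes the minimal polynomials and cycle structure in detail [5–7]. These descriptions express the period through multiplicative orders in finite fields, and leave the size of those orders open.

Lower bounds for the orders come from the study of Gauss periods, begun by von zur Gathen and Shparlinski [8] and refined by Ahmadi, Shparlinski and Voloch [9] and by Popovych [10]. The closest work to ours is that of Breuer and Shparlinski [11] on Ducci sequences, which applies directly to rule 90. To our knowledge, no bound exceeding $\exp(C\sqrt N)$ for every constant $C$ has been proved along any sequence of sizes.

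In this paper we prove such a bound for both of Tadaki's models, and for every rule (1.1) with at least two terms on a ring. We also improve the bounds of Refs. [9–11] in characteristic two.

## II. Models and main results

Rules 90 and 150 correspond to
$$F_{90}=X+X^{-1},\qquad F_{150}=X+1+X^{-1}.$$
We consider them on the sites $1,\dots,N$ with the Dirichlet condition $a_0=a_{N+1}=0$, and let $n$ be the odd part of $N+1$. We also allow any $F$ with at least two terms on a ring of $N$ sites, and then $n$ is the odd part of $N$. The *width* $r\ge1$ of the rule is the difference between the largest and smallest exponents in $F$.

Let $U$ be the transfer matrix. The maximum period $\Pi_N$ is the least positive integer with $U^{t+\Pi_N}=U^t$ for all large $t$. It is attained from the state $(1,0,\dots,0)$, whose iterates (on a ring, whose translates) span the state space.

Write $\operatorname{ord}(n)$ for the multiplicative order of 2 modulo $n$. For rule 90 the previous bounds are as follows. If $n$ is a prime with primitive root 2, then [10,11]
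$$\log\Pi_N\ge\big(\pi/\sqrt3-o(1)\big)\sqrt n,\qquad \pi/\sqrt3=1.813\ldots\tag{2.1a}$$
If only $\operatorname{ord}(n)\ge n^{1/2+\epsilon}$ is assumed, then [11]
$$\log\Pi_N\ge\big(\sqrt2\log2-o(1)\big)\operatorname{ord}(n)/\sqrt n.\tag{2.1b}$$

Our main result concerns sizes built from many primes. For a finite set $S$ of odd primes put
$$P=\prod_{\ell\in S}\ell,\qquad W=\prod_{\ell\in S}\ell^{w_\ell},$$
where $\ell^{w_\ell}$ is the exact power of $\ell$ dividing $2^{\ell-1}-1$.

**Result 1.** *There is a number $y_0$, depending only on $r$, with the following property. Let $y\ge y_0$, let $S$ be any set of primes in $(y/2,y]$, and let*
$$n=3^jWP,\qquad 3^j\ge y^3W.\tag{2.2}$$
*Then*
$$\log\Pi_N\ \ge\ \frac{\sqrt n}{6\sqrt{r(8^r-1)}}\ \prod_{\ell\in S}\Big(1+\frac1{\sqrt\ell}\Big).\tag{2.3}$$

The product in (2.3) can be made arbitrarily large. Suitable choices of $S$ give the following rates.

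**Result 2.** *For every sufficiently large $R$ there is an odd $n\in(R/3,R]$ such that, with $N=n-1$ in the Dirichlet case and $N=n$ on a ring,*
$$\log\Pi_N\ \ge\ \sqrt n\,\exp\!\left(\frac{(\log n)^{1/4}}{2(\log\log n)^{3/4}}\right).\tag{2.4a}$$
*Using the theorem of Ogarko quoted below, $n$ can be chosen so that*
$$\log\Pi_N\ \ge\ \sqrt n\,\exp\!\left(\frac{\sqrt{\log n}}{9\log\log n}\right).\tag{2.4b}$$

Ogarko's recent preprint [12, Theorem 1.1] proves that the primes with $w_\ell=1$, the non-Wieferich primes, have lower natural density greater than $1/3$ among all primes. We use it only for (2.4b). The sole analytic input to (2.3) and (2.4a) is the prime number theorem.

Next we turn to arbitrary sizes. Let $s$ be the least positive integer with $2^s\equiv\pm1\pmod n$, and put $\gamma=\zeta(2)\zeta(3)/\zeta(6)=1.9435\ldots$

**Result 3.** *As $n\to\infty$ through all odd integers,*
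$$\log\Pi_N\ge(\kappa-o(1))\sqrt s,\qquad
\kappa=\begin{cases}\pi\sqrt{2\gamma/3}=3.576\ldots&\text{for rule 90},\\[2pt] \pi\sqrt{2\gamma/7}=2.341\ldots&\text{for rule 150}.\end{cases}\tag{2.5}$$

Since $s\ge\operatorname{ord}(n)/2$, rule 90 satisfies $\log\Pi_N\ge(2.528-o(1))\sqrt{\operatorname{ord}(n)}$. This raises the constant in (2.1a) from $1.813$ to $2.528$. It improves (2.1b) by a factor of order $\sqrt{n/\operatorname{ord}(n)}$.

## III. Eigenvalue analysis

We work in an algebraic closure of $GF(2)$. For odd $m$, let $\mu_m$ denote the group of $m$th roots of unity.

Take $\xi\in\mu_n$ with $\xi\ne1$. The nonzero vector $a_i=\xi^i+\xi^{-i}$ satisfies the Dirichlet condition, and is an eigenvector of $U$ with eigenvalue $F(\xi)$ for rules 90 and 150. On a ring, $a_i=\xi^i$ plays the same role for every rule. Let $H$ be the multiplicative group generated by the nonzero values $F(\xi)$, $\xi\in\mu_n$. The value $F(1)$ is 0 or 1 and does not affect $H$.

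Every nonzero eigenvalue satisfies $\lambda^{\Pi_N}=1$, and $H$ is cyclic because it is a finite subgroup of a field. Therefore
$$|H|\ \text{ divides }\ \Pi_N.\tag{3.1}$$
For instance, the Dirichlet rule-150 automaton with $N=4$ has eigenvalue polynomial $(\lambda^2+\lambda+1)^2$, so $|H|=3$, while $\Pi_4=6$ [4].

All our bounds will be proved for $|H|$. For $F=1+X$, the number $|H|$ is the maximum period of Ducci sequences of odd length $n$ (see Ref. [11]). Since $\xi+\xi^{-1}=\xi^{-1}(1+\xi)^2$, it differs from the corresponding number for rule 90 by a factor of at most $n$. This is how (2.1) is read off from Refs. [10,11].

As in Refs. [8–11], we distinguish elements of $H$ by writing them as polynomials of low degree in a root of unity. We do this in Kummer extensions, following Cheng [13]. Nearly coprime orders have been multiplied before, for two elements by Popovych [10] and along a single tower of fields by Burkhart et al. [14]. The new step is to obtain independent contributions from $2^{|S|}$ subfields, with a loss in each that does not grow with $|S|$.

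### A. The subfields

First we fix $S$ and $n$ as in (2.2). Put
$$B=8^r-1,\qquad C=rB,$$
and assume $y>9C$.

The order of 2 modulo $3^i$ is $2\cdot3^{i-1}$. For $\ell\in S$, its order modulo $\ell^{w_\ell}$ is $\operatorname{ord}(\ell)$, and its order modulo $\ell^{w_\ell+1}$ is $\ell\operatorname{ord}(\ell)$. The odd part of $\operatorname{ord}(\ell)$ is at most $(\ell-1)/2<y/2$. Hence it is divisible by no prime of $S$ and by no power $3^i\ge y$. Taking least common multiples gives
$$\operatorname{ord}(3^iWb)=g\,3^{i-1}b\qquad(3^i\ge y,\ \ b\mid P),\tag{3.2}$$
where $g$ is independent of $i$ and $b$.

For each divisor $b$ of $P$ define
$$n_b=3^jWb,\qquad K_b=GF(2)(\mu_{n_b}).$$
By (3.2), $K_b$ has degree $g3^{j-1}b$ over $GF(2)$. Consequently
$$K_b\cap K_{b'}=K_{\gcd(b,b')},\qquad [K_b:K_{b/\ell}]=\ell\quad\text{for each prime }\ell\mid b.\tag{3.3}$$
Let $\mathcal N_{b,\ell}$ be the norm from $K_b$ to $K_{b/\ell}$, and define the subgroup
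$$T_b=\{u\in H\cap K_b:\ \mathcal N_{b,\ell}(u)=1\text{ for every prime }\ell\mid b\}.$$
We shall show that each $T_b$ is large and that their orders are nearly coprime.

### B. The contribution of one subfield

Fix $b\mid P$. Let $i$ be the largest integer with $C(3^iW)^2<n_b$, and put
$$m=m_b=3^iW,\qquad d=n_b/m.$$
By (2.2) we have $C(3yW)^2<y^3W^2\le n_b$, so $3^i\ge y$. Also $i\le j$, because $n_b\le3^jW^2$. Thus $m$ divides $3^jW$, and the choice of $i$ gives
$$Cm<d,\qquad m\ge\frac{\sqrt{n_b}}{3\sqrt C}.\tag{3.4}$$

Let $x$ be a primitive $n_b$th root of unity and let $E=GF(2)(\mu_m)$. By (3.2), $x$ has degree exactly $3^{j-i}b=d$ over $E$. We claim that
$$|T_b|\ge e^{m}.\tag{3.5}$$

*Independent factors.* Write $F(X)=X^hf(X)$, where $f$ is a polynomial of degree $r$ with $f(0)=1$. Choose a zero $\alpha$ of $f$. As $\omega$ runs through $\mu_m$, the zero sets of the polynomials $f(\omega X)$ cover the $m$ points of $\alpha\mu_m$. Let $\Omega\subset\mu_m$ index a minimal subcover.

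Each zero set has at most $r$ points, so $|\Omega|\ge m/r$. By minimality, each $f(\omega X)$ with $\omega\in\Omega$ has a zero shared by no other member of the subcover.

For $v\in\{0,1,\dots,B\}^\Omega$ set
$$f_v(X)=\prod_{\omega\in\Omega}f(\omega X)^{v_\omega}\in E[X],\qquad u_v=\prod_{\omega\in\Omega}F(\omega x)^{v_\omega}.$$
The multiplicities of the unshared zeros in $f_v$ determine $v$, so different vectors give nonproportional polynomials. By (3.4),
$$\deg f_v\le rBm<d.$$
In particular $f_v(x)\ne0$. Since $\omega x\in\mu_n$, we have $u_v\in H\cap K_b$. The number of vectors $v$ is at least $(B+1)^{m/r}=8^m$.

*Equal norms.* Let $\ell\mid b$ be prime. By (3.3), the minimal polynomial of $x$ over $K_{b/\ell}$ is $X^\ell-x^\ell$. The conjugates of $x$ are therefore $\eta x$ with $\eta\in\mu_\ell$. As $\mu_\ell\subset\mu_m\subset K_{b/\ell}$, we find
$$\mathcal N_{b,\ell}\big(F(\omega x)\big)=\prod_{\eta\in\mu_\ell}F(\omega\eta x).$$
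The right side depends only on the coset $\omega\mu_\ell$. Hence $\mathcal N_{b,\ell}(u_v)$ is determined by the $m/\ell$ sums
$$\sum_{\omega\in\Omega\cap\Gamma}v_\omega,\qquad\Gamma\in\mu_m/\mu_\ell,\tag{3.6}$$
each of which lies between 0 and $B\ell$.

Sort the vectors into classes according to the total $|v|=\sum v_\omega$ and all the sums (3.6) for all primes $\ell\mid b$. The logarithm of the number of classes is at most
$$m\left[\frac{\log(Bm+1)}m+\sum_{\substack{y/2<\ell\le y\\ \ell\text{ prime}}}\frac{\log(B\ell+1)}{\ell}\right].\tag{3.7}$$
As $y\to\infty$, the first term in the bracket tends to zero because $m\ge y$. The sum tends to $\log2$ by the prime number theorem. We may thus choose $y_0>9C$, depending only on $r$, so that the bracket is less than 1 for $y\ge y_0$. Since $8>e^2$, some class contains at least $e^m$ vectors.

*Distinct values.* We have $u_v=\delta_v\,x^{h|v|}f_v(x)$ with $\delta_v\in\mu_m$. If $v$ and $v'$ lie in the same class and $u_v=u_{v'}$, then $x$ is a zero of
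$$\delta_vf_v-\delta_{v'}f_{v'}\in E[X].$$
This polynomial has degree less than $d$, so it vanishes identically, and $v=v'$.

Now fix $v'$ in a largest class. As $v$ ranges over that class, the quotients $u_v/u_{v'}$ are distinct and have all the norms $\mathcal N_{b,\ell}$ equal to 1. They lie in $T_b$, which proves (3.5).

### C. Combining the subfields

Next let $b\ne b'$ be divisors of $P$. After interchanging them if necessary, some prime $\ell$ divides $b$ but not $b'$. By (3.3), any $u\in T_b\cap T_{b'}$ lies in $K_{b/\ell}$, and therefore
$$1=\mathcal N_{b,\ell}(u)=u^\ell.$$
Since $H$ is cyclic, it follows that
$$\gcd(|T_b|,|T_{b'}|)=|T_b\cap T_{b'}|\quad\text{divides }P.\tag{3.8}$$

Put $M_b=|T_b|/\gcd(|T_b|,P)$. A prime dividing both $M_b$ and $M_{b'}$ would occur in both $|T_b|$ and $|T_{b'}|$ to a higher power than in $P$, contrary to (3.8). The numbers $M_b$ are thus pairwise coprime, and their product divides $|H|$.

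By (3.5) and $P\le m_b$, we have $\log M_b\ge m_b-\log P\ge m_b/2$. Using (3.4) and $n_b=nb/P$, we obtain
$$\log|H|\ \ge\ \frac1{6\sqrt C}\sum_{b\mid P}\sqrt{n_b}\ =\ \frac{\sqrt n}{6\sqrt C}\prod_{\ell\in S}\big(1+\ell^{-1/2}\big).$$
Together with (3.1), this proves Result 1.

### D. Choice of the number of sites

Put $L=\log R$. Suppose that $y$ and $S$ are chosen so that $y\to\infty$ with $R$ and
$$3y^3W^2P\le R.\tag{3.9}$$
Take the largest $j$ for which $n=3^jWP\le R$. Then $n>R/3$, and (2.2) holds. Result 1 gives
$$\log\frac{\log\Pi_N}{\sqrt n}\ \ge\ (1-o(1))\frac{|S|}{\sqrt y}-O_r(1).\tag{3.10}$$

For (2.4a), take $y=\frac12\sqrt{L\log L}$ and let $S$ consist of all primes in $(y/2,y]$. Then $|S|\sim y/\log L$. The trivial bound $\ell^{w_\ell}<2^\ell$ gives
$$\log P\le\log W\le y|S|=\big(\tfrac14+o(1)\big)L,$$
so (3.9) holds for large $R$. The right side of (3.10) is
$$\big(2^{-1/2}-o(1)\big)L^{1/4}(\log L)^{-3/4},$$
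and (2.4a) follows.

For (2.4b), Ogarko's theorem supplies at least $(8/3-o(1))L/\log L$ non-Wieferich primes up to $8L$. There are only $(2+o(1))L/\log L$ primes up to $2L$. One of the intervals $(2L,4L]$ and $(4L,8L]$ therefore contains at least $(1/3-o(1))L/\log L$ non-Wieferich primes.

Let $y$ be the upper endpoint of that interval, and let $S$ consist of $\lfloor0.33L/\log L\rfloor$ of these primes. Then $W=P=R^{0.33+o(1)}$, so (3.9) holds for large $R$. The right side of (3.10) is at least
$$\big(0.33/\sqrt8-o(1)\big)\sqrt L/\log L.$$
Since $0.33/\sqrt8>1/9$, this completes the proof of Result 2.

### E. Arbitrary sizes

Finally we prove Result 3. References [9–11] count products of binomials. We count quotients of their cyclotomic factors, which are more numerous. The use of negative exponents is familiar from primality proving [15], and the enumeration is a variant of the cyclotomic partitions of Boyd and Montgomery [16].

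Let $\xi$ have order $n>1$ and put $\theta=\xi+\xi^{-1}$. The equation $\theta^{2^k}=\theta$ is equivalent to $\xi^{2^k}=\xi^{\pm1}$, so $\theta$ has degree $s$ over $GF(2)$. Note that $s\to\infty$ with $n$, because $n\le2^s+1$.

For odd $q\ge3$ put $h_q=\varphi(q)/2$, and write the $q$th cyclotomic polynomial modulo 2 as
$$\Phi_q(X)=X^{h_q}\Psi_q(X+X^{-1}).$$
The polynomial $\Psi_q$ is monic of degree $h_q$. Its zeros are the elements $\eta+\eta^{-1}$ with $\eta$ of order $q$, so the $\Psi_q$ are pairwise coprime. For odd $k$, factoring $X^k-1$ and $(X^{3k}-1)/(X^k-1)$ gives
$$F_{90}(\xi^k)=\theta\prod_{q\mid k,\ q>1}\Psi_q(\theta)^2,\qquad
F_{150}(\xi^k)=\prod_{q\mid3k,\ q\nmid k}\Psi_q(\theta).\tag{3.11}$$

Let $Q$ be the set of odd integers $q\ge3$ for rule 90, and the set of odd multiples of 3 for rule 150. In each case all indices in the relevant product lie in $Q$. If $h_q<s$, then $\Psi_{q'}(\theta)\ne0$ for every divisor $q'>1$ of $q$. Induction on $q$ in (3.11) therefore shows that
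$$\Psi_q(\theta)\in H\qquad(q\in Q,\ h_q<s).$$
For rule 90 we use here that $\theta\in H$, and that an element of odd order is a power of its square.

Let $D(s)$ be the number of integer vectors $(v_q)_{q\in Q}$ with $\sum|v_q|h_q\le s-1$. Write the rational function $\prod\Psi_q^{v_q}$ in lowest terms as $G_v/J_v$. At least $D(s)/s$ of the vectors have a common value of $\deg G_v$. For two distinct such vectors, the polynomial $G_vJ_{v'}-G_{v'}J_v$ is nonzero and has degree at most $s-1$, so it does not vanish at $\theta$. Hence
$$|H|\ge D(s)/s.\tag{3.12}$$

To estimate $D(s)$, let $V(u)$ be the number of $q\in Q$ with $h_q\le u$. Following Bateman [17], we use the identity
$$\sum_{q\text{ odd}}\varphi(q)^{-z}=\zeta(z)(1-2^{-z})\prod_{p>2}\big(1+(p-1)^{-z}-p^{-z}\big),$$
in which the product over primes is holomorphic for $\operatorname{Re}z>0$. The residue at $z=1$ is $\gamma/3$. Restricting the sum to multiples of 3 replaces the factor at $p=3$ by $2^{-z}$, and the residue becomes $\gamma/7$. The Wiener–Ikehara theorem gives $V(u)\sim\rho u$, with $\rho=2\gamma/3$ for rule 90 and $\rho=2\gamma/7$ for rule 150.

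The generating function of the vectors is
$$Z(\tau)=\sum_v\exp\Big(-\tau\sum_q|v_q|h_q\Big)=\prod_{q\in Q}\coth(\tau h_q/2).$$
Since $V(u)=O(u)$ for all $u>0$, dominated convergence gives
$$\log Z(\tau)=\int_0^\infty\frac{V(u/\tau)}{\sinh u}\,du\sim\frac{\pi^2\rho}{4\tau}\qquad(\tau\to0^+).$$

The Tauberian theorem of Hardy and Ramanujan [18] states that if $b_k\ge0$ and $\log\sum b_ke^{-k\tau}\sim c/\tau$ with $c>0$, then $\log\sum_{k<s}b_k\sim2\sqrt{cs}$. Thus $\log D(s)\sim\pi\sqrt{\rho s}$. Result 3 now follows from (3.12) and (3.1).

## IV. Concluding remarks

The maximum periods of rules 90 and 150 are not bounded by $\exp\big(\sqrt N(\log N)^A\big)$ for any $A$. The gain comes from the difference between two sums over $S$. Making the subfields independent costs about $\sum(\log\ell)/\ell$ in (3.7), which stays bounded. Their combined contribution is governed by $\sum\ell^{-1/2}$, which does not.

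Because suitable sizes occur in every interval $(R/3,R]$, the logarithm of the mean of $\Pi_N$ over $N\le R$ also exceeds $\sqrt R(\log R)^A$ for all large $R$. For typical sizes, $\operatorname{ord}(n)\ge\sqrt n$ holds for almost all odd $n$ [19]. Result 3 then gives $\log\Pi_N\ge2.5N^{1/4}$ for Dirichlet rule 90 and almost all even $N$.

Results 1 and 2 apply to Ducci sequences by taking $F=1+X$. If $n$ is a prime with primitive root 2, the elements $\xi^k+\xi^{-k}$ with $0<k<n$ are Frobenius conjugates, so the rule-90 group $H$ is generated by the Gauss period $\theta$. Result 3 then bounds the order of this Gauss period as well.

The exponential growth suggested by the data of Ref. [4] remains unproved. The factor gained in (2.4) is $N^{o(1)}$, and we obtain it only for a sparse set of sizes. By Gronwall's theorem [20],
$$\sum_{d\mid n}\sqrt d\ \le\ \sqrt n\,\exp\!\left((2+o(1))\frac{\sqrt{\log n}}{\log\log n}\right).$$
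Apart from the constant $1/9$, (2.4b) is therefore the most that can be obtained by collecting $O(\sqrt d)$ from each divisor $d$ of $n$. A bound $\log\Pi_N\ge N^{1/2+\epsilon}$ would require a stronger estimate within a single field.
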